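# A short proof of the quenched thermodynamic formalism for random interval maps with holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atnip, Froyland, González-Tokman and Vaienti proved a Ruelle–Perron–Frobenius theorem for random piecewise monotone interval maps with random holes. We give a short, self-contained proof that uses no cones or projective metrics. We normalise the transfer operators by a finitely additive conformal functional. A single variation inequality then gives both regularity and cancellation, and these contract one norm along visits to one set of positive measure. The proof needs weaker integrability assumptions and gives convergence in the variation norm. We also derive the escape rate and Bowen's formula.

## 1. Introduction

**Previous results.** Liverani, Saussol and Vaienti [12] developed the theory of contracting potentials for a single interval map. Liverani and Maume-Deschamps [11] added holes. Buzzi [6] treated random maps without holes, and Atnip, Froyland, González-Tokman and Vaienti [3] extended his work to general potentials. The results proved here are Theorems A–E of their paper [1] on random maps with holes.

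The proofs I know at this level of generality are those of [1], of its later version [2, Chapter 1], and of Nan's countable-branch version [13]. They follow a common route:

- construct Birkhoff cones from a nonlinear functional $\Lambda_\omega$;
- prove cone invariance on good fibres;
- cover the bad fibres by "coating" blocks, prove invariance across these blocks, and bound their total length;
- bound cone functions from below on some partition element;
- deduce that an image cone has finite Hilbert diameter, and apply Birkhoff's contraction theorem.

This occupies Sections 5–11 of [1], with several proofs deferred to [3]. There is a shorter cone proof in [4], but it requires full branches and a more restrictive condition on the potential.

**What is new.**

1. Lemmas 4 and 5 and Proposition 6 below replace this machinery. Beyond basic measure theory and real analysis, they use only Birkhoff's ergodic theorem. No result of [1–4] is used.
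2. The integrability conditions (Q2) and (Q3) of [1] are replaced by one of their consequences, namely that $\log^+$ of the norm of the transfer operator is integrable. No integrability of covering times or of the masses of partition elements is needed.
3. Convergence holds in the variation norm, with a tempered constant independent of the observable.

Three clauses of [1] are false as printed. Section 7 gives counterexamples, and we prove those clauses in corrected form.

**Borrowed ideas.** The functional $\Lambda$, good and bad cells, and the variation estimate behind Lemma 4 come from [11, 12]. Inequalities of the form in Lemma 5 go back to [6]. Our proof of it uses the orbit-covering device of Katznelson and Weiss [10]. Combining a drift inequality and a Doeblin minorisation in one norm follows Hairer and Mattingly [9]. See [5] for Doeblin arguments for non-conservative semigroups, and [7] for a coupling argument for random convex interval maps.

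## 2. Setting and results

Let $\sigma$ be an invertible, ergodic, measure-preserving map of a probability space $(\Omega,m)$, and let $I=[0,1]$. For each $\omega$ we are given:

- a map $T_\omega:I\to I$, continuous and strictly monotone on each element of a finite partition $\mathcal Z_\omega$ of $I$ into intervals;
- a bounded weight $g_\omega:I\to(0,\infty)$;
- a hole $H_\omega\subset I$.

Put $T^n_\omega=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega$ and $g^n_\omega=\prod_{0\le j<n}g_{\sigma^j\omega}\circ T^j_\omega$. The survivor sets are
$$X_{\omega,n}=\{x:T^j_\omega x\notin H_{\sigma^j\omega}\text{ for }0\le j\le n\},\qquad X_{\omega,\infty}=\bigcap_nX_{\omega,n}.$$
The open transfer operators are
$$L^n_\omega f(x)=\sum_{y\in X_{\omega,n-1},\ T^n_\omega y=x}g^n_\omega(y)f(y),\qquad L_\omega=L^1_\omega,\qquad L^0_\omega=\mathrm{Id}.$$
They satisfy $L^{n+k}_\omega=L^k_{\sigma^n\omega}L^n_\omega$.

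We write $BV$ for the Banach algebra of everywhere defined functions of bounded variation on $I$, with norm $\|f\|=\sup|f|+\operatorname{var}f$. For a positive function $u$ on $\Omega$ and a given $\omega$, we write
$$u[s,t)=\prod_{s\le i<t}u(\sigma^i\omega),\qquad u^n_\omega=u[0,n).$$

The first two hypotheses are as follows.

**(H0)** $\log\inf g_\omega\in L^1(m)$, and $X_{\omega,n}\ne\emptyset$ for all finite $n$.

**(H1)** $\|L_\omega f\|\le B(\omega)\|f\|$ for all $f\in BV$, where $\log^+B\in L^1(m)$.

Define
$$\Lambda^k_\omega(f)=\inf_{\{L^k_\omega1>0\}}\frac{L^k_\omega f}{L^k_\omega1}=\max\{c\in\mathbb R:L^k_\omega(f-c)\ge0\}.$$
This functional is monotone, positively homogeneous and superadditive in $f$. It is nondecreasing in $k$ and at most $\sup f$. Put
$$\Lambda_\omega=\lim_{k\to\infty}\Lambda^k_\omega,\qquad \rho_\omega=\Lambda_{\sigma\omega}(L_\omega1),\qquad W_n(\omega)=\sup_{X_{\omega,n-1}}g^n_\omega .$$

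As in [1], for each $n\ge1$ we fix a finite partition of $X_{\omega,n-1}$ into intervals, called *$n$-cells*. On each cell $Z$, the map $T^n_\omega$ is continuous and strictly monotone, and $\operatorname{var}_Zg^n_\omega\le2W_n(\omega)$. A cell is *good* if $\Lambda_\omega(1_Z)>0$, and *bad* otherwise. List the $n$-cells from left to right, and let $\xi_n(\omega)$ be the largest number of consecutive bad ones.

**(H2)** $\displaystyle\limsup_{n\to\infty}\frac1n\log\big((1+\xi_n(\omega))W_n(\omega)\big)<\int\log\rho\,dm$ for almost every $\omega$.

These hypotheses follow from those of [1]. Its conditions (A1) and (D) give (H0), and (H2) is its (Q1). We derive (H1) in the remark after Lemma 4.

As in [1], all data, including the cells, are understood to be measurable in $\omega$, and $L$ preserves joint measurability. We complete $m$, so that infima over $x$ of jointly measurable functions are measurable. Statements about $\omega$ hold on an invariant set of full measure. A measurable $u:\Omega\to(0,\infty)$ is *tempered* if $\log u(\sigma^j\omega)=o(|j|)$ as $j\to\pm\infty$.

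**Theorem 1.** *Assume (H0)–(H2). Put $\lambda=\rho$ and $P^n_\omega=L^n_\omega/\lambda^n_\omega$. Then $\log\lambda\in L^1(m)$, and there are a constant $\kappa\in(0,1)$ and a tempered function $D$ such that the following hold.*

*(a) $\Lambda_\omega$ is integration against a non-atomic random probability measure $\nu_\omega$. It satisfies $\nu_\omega(X_{\omega,\infty})=1$ and*
$$\nu_{\sigma\omega}(L_\omega f)=\lambda_\omega\nu_\omega(f)\qquad(f\in BV).$$
*No other random probability measure satisfies such an equation with positive multipliers.*

*(b) There is a measurable family $0\le q_\omega\in BV$ with $\nu_\omega(q_\omega)=1$ and $L_\omega q_\omega=\lambda_\omega q_{\sigma\omega}$. Modulo $\nu=\nu_\omega(dx)\,m(d\omega)$, it is the only solution in $L^1(\nu)$ with integral $1$.*

*(c) For all $f\in BV$ and $n\ge0$,*
$$\|P^n_\omega f-\nu_\omega(f)q_{\sigma^n\omega}\|\le D(\omega)\kappa^n\|f\|.$$

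*(d) The measure $\mu=q\nu$ is invariant and ergodic for $T(\omega,x)=(\sigma\omega,T_\omega x)$. For $f\in BV$ and $u\in L^1(\mu_{\sigma^n\omega})$,*
$$\big|\mu_\omega(f\cdot u\circ T^n_\omega)-\mu_\omega(f)\mu_{\sigma^n\omega}(u)\big|\le D(\omega)\kappa^n\|f\|\,\mu_{\sigma^n\omega}(|u|).$$

Let $\hat L_\omega$ be the transfer operator without the hole. Condition (C) of [1] supplies a random probability measure $\hat\nu$ with $\hat\nu_{\sigma\omega}\circ\hat L_\omega=\hat\lambda_\omega\hat\nu_\omega$ and $\log\hat\lambda\in L^1(m)$. Conditioning on survival presupposes

**(S)** $\hat\nu_\omega(X_{\omega,n})>0$ for all finite $n$.

We will see that (S) is automatic when $\hat\nu_\omega$ has full support. It is also necessary for the formula defining $\eta$, here and in [1], to make sense.

**Theorem 2.** *Assume in addition (C) and (S). Then $z(\omega)=\hat\nu_\omega(1_{I\setminus H_\omega}q_\omega)$ is positive. Put $\eta_\omega=z(\omega)^{-1}1_{I\setminus H_\omega}q_\omega\hat\nu_\omega$. After enlarging $D$ and $\kappa<1$, the following hold for all $n\geq 0$ and all Borel sets $A$.*

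*(a) $\eta$ is conditionally invariant:*
$$\eta_\omega(T^{-n}_\omega A\cap X_{\omega,n})=\eta_{\sigma^n\omega}(A)\,\eta_\omega(X_{\omega,n}).$$
*It is the only conditionally invariant random probability measure of the form $f_\omega\hat\nu_\omega$ with $0\le f_\omega\in BV$ and $\nu_\omega(f_\omega)>0$.*

*(b) If $0\le f\in BV$ and $\nu_\omega(f)>0$, for instance if $f=1$, then*
$$\big|(f\hat\nu_\omega)(T^{-n}_\omega A\mid X_{\omega,n})-\eta_{\sigma^n\omega}(A)\big|\le D(\omega)\kappa^n\|f\|/\nu_\omega(f).$$

*(c) For $f\in BV$, we have $|\eta_\omega(f\mid X_{\omega,n})-\mu_\omega(f)|\le D(\omega)\kappa^n\|f\|$.*

*(d) Both $-\frac1n\log\hat\nu_\omega(X_{\omega,n})$ and $-\frac1n\log\eta_\omega(X_{\omega,n})$ converge to $\int\log\hat\lambda\,dm-\int\log\lambda\,dm$.*

For Bowen's formula, suppose that the branches are differentiable and $g_\omega=1/|T'_\omega|$. The pressure is $\mathcal P(t)=\int\log\lambda_t\,dm$, where $\lambda_t$ is the multiplier given by Theorem 1 for the weight $|T'_\omega|^{-t}$. As in [1], this definition presupposes the hypotheses for each $t\in[0,1]$. An *$n$-cylinder* is an element of $\bigvee_{0\le j<n}T^{-j}_\omega\mathcal Z_{\sigma^j\omega}$.

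**Theorem 3.** *In this setting $\mathcal P$ is strictly decreasing and has a unique zero $h\in[0,1]$. Suppose also that, for almost every $\omega$:*

*(i) $\sup_Zg^n_\omega/\inf_Zg^n_\omega$ and $1/|T^n_\omega Z|$ are bounded over all $n$ and all $n$-cylinders $Z$;*

*(ii) $T^n_\omega(Z\cap X_{\omega,n-1})\supset X_{\sigma^n\omega,\infty}$ for every $n$-cylinder $Z$ meeting $X_{\omega,\infty}$.*

*Then $X_{\omega,\infty}$ has Hausdorff dimension $h$ for almost every $\omega$.*

Conditions (i) and (ii) are the bounded distortion and large image conditions of [1].

We use three standard facts.

**(E1)** Sums, products and reciprocals of tempered functions are tempered. If $u$ is tempered and $0<r<1$, so is $\sum_{n\in\mathbb Z}r^{|n|}u\circ\sigma^n$. Thus a factor $u(\sigma^n\omega)$ can be absorbed into a bound $D(\omega)\kappa^n$ by enlarging $D$ and $\kappa<1$.

**(E2)** If $\log(u\circ\sigma/u)$ is bounded above, or below, by an integrable function, then $u$ is tempered. Indeed, by Birkhoff's theorem $j^{-1}\log u(\sigma^j\omega)$ converges almost everywhere in $[-\infty,\infty]$, and it tends to $0$ in probability.

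**(E3)** If $u\ge0$ is measurable and $u(\sigma^n\omega)\to0$ almost everywhere, then $u=0$ almost everywhere.

## 3. The contraction estimate

Since $\rho\le B$, and (H2) forces $\int\log\rho\,dm>-\infty$, we have $\log\rho\in L^1(m)$. Put
$$\beta=B/\rho\ge1,\qquad Q_n(\omega)=(10\xi_n(\omega)+6)\,W_n(\omega)/\rho^n_\omega .$$
Then $\log\beta\in L^1(m)$, and (H2) says that $\limsup\frac1n\log Q_n<0$ almost everywhere.

### One variation inequality

**Lemma 4.** *For each $n\ge1$ there is a measurable $M_n:\Omega\to\mathbb N$ such that, for all integers $M\ge M_n(\omega)$ and all $f\in BV$,*
$$\|L^n_\omega f\|/\rho^n_\omega\le Q_n(\omega)\|f\|+M\Lambda^M_\omega(|f|).$$

*Proof.* Let $Z$ be an $n$-cell. The function $L^n_\omega(f1_Z)$ is $fg^n_\omega|_Z$, transported monotonically to the interval $T^n_\omega Z$ and extended by zero. Hence
$$\|L^n_\omega(f1_Z)\|\le\operatorname{var}_Z(fg^n_\omega)+3\sup_Z|fg^n_\omega|\le W_n\big(\operatorname{var}_Zf+5\sup_Z|f|\big).\tag{1}$$

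Let $p_n$ be the number of cells, and put $s(f)=\max_{Z\text{ good}}\inf_Z|f|$. Cut the list of cells just before each good cell other than the first. Each resulting group has one good cell and at most $2\xi_n+1$ cells. The convex hulls $J$ of the groups are disjoint, and $\sup_J|f|\le s(f)+\operatorname{var}_Jf$. Therefore
$$\sum_Z\sup_Z|f|\le(2\xi_n+1)\|f\|+p_ns(f).$$
If there is no good cell, then $p_n=\xi_n$ and this holds with $s(f)=0$. Summing (1) over the cells gives
$$\|L^n_\omega f\|/\rho^n_\omega\le Q_n\|f\|+(5p_nW_n/\rho^n_\omega)\,s(f).$$

For good $Z$, the quantity $M\Lambda^M_\omega(1_Z)$ increases to infinity with $M$. Let $M_n(\omega)$ be the least $M\geq1$ for which it is at least $5p_nW_n/\rho^n_\omega$ for every good $Z$. The lemma follows because $\Lambda^M_\omega(|f|)\ge\Lambda^M_\omega(1_Z)\inf_Z|f|$. ∎

**Remark (the hypotheses of [1] imply (H1)).** By (1) we may take $B=5p_1W_1$. Let $\delta$ be the minimum of $\Lambda_\omega(1_Z)$ over good $1$-cells. By superadditivity there are at most $1/\delta$ good cells, so the grouping above gives $p_1\le(2\xi_1+1)/\delta$. Conditions (A1), (Q2) and (Q3) of [1] make $\log W_1$, $\log\xi_1$ and $\log\delta$ integrable.

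### Conformal sequences

Fix $\omega$ and write $L_{s,t}=L^{t-s}_{\sigma^s\omega}$. A *conformal sequence over $\omega$* is a sequence $(\nu_j)_{j\ge0}$ of positive linear functionals on $BV$ such that
$$\nu_j(1)=1,\qquad\nu_{j+1}\circ L_{j,j+1}=\lambda_j\nu_j,\qquad\lambda_j>0.$$
We require neither countable additivity nor measurability in $\omega$.

Such sequences exist. Choose any points $x_n$ with $L_{0,n}1(x_n)>0$. Then $L_{j,n}1(x_n)>0$ for $0\le j\le n$. Take limits in $n$ along a free ultrafilter $\mathcal U$:
$$\nu_j(f)=\lim_{\mathcal U}\frac{L_{j,n}f(x_n)}{L_{j,n}1(x_n)}.\tag{2}$$
The conformality equation holds with $\lambda_j=\nu_{j+1}(L_{j,j+1}1)\ge\rho_{\sigma^j\omega}>0$.

Now take any conformal sequence, and put $P_{s,t}=L_{s,t}/(\lambda_s\cdots\lambda_{t-1})$. Then $\nu_t\circ P_{s,t}=\nu_s$. So $L_{s,t}(f-c)\ge0$ implies $\nu_s(f)\ge c$, which gives
$$\nu_s\ge\Lambda_{\sigma^s\omega},\qquad\lambda_s\ge\rho_{\sigma^s\omega}.\tag{3}$$
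It follows that $\|P_{s,t}f\|\le\beta[s,t)\|f\|$. By Lemma 4, for $M\ge M_n(\sigma^s\omega)$,
$$\|P_{s,s+n}f\|\le Q_n(\sigma^s\omega)\|f\|+M\Lambda^M_{\sigma^s\omega}(|f|).\tag{4}$$

For $f\in BV$ write
$$f_t=P_{0,t}f,\qquad w_t=\nu_t(|f_t|).$$
By positivity, $w_t$ is nonincreasing and $w_t\le\|f_t\|$. All constants below are built from $\beta$, $Q_n$ and $M_n$. They are therefore measurable and independent of the conformal sequence.

### Regularity

**Lemma 5.** *There are $\theta>0$ and a finite measurable function $C$ such that, for every conformal sequence over $\omega$, every $f\in BV$ and every $n\ge0$,*
$$\|f_n\|\le C(\sigma^n\omega)\big(e^{-\theta n}\|f\|+w_0\big).$$

*Proof.* Choose $\theta>0$ so that $\{\limsup\frac1n\log Q_n<-2\theta\}$ has positive measure. Let $r=r(\omega)\geq0$ be the first entry time into this set. For $N>r$, (3) and (4) give
$$\|f_N\|\le\beta[0,r)\,Q_{N-r}(\sigma^r\omega)\|f\|+M_{N-r}(\sigma^r\omega)\,w_0 .$$
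Let $E$ be the set of $\omega$ for which $r<N$, the first coefficient is at most $e^{-2\theta N}$, and the second is at most $K$. Choosing first $N$ and then $K\geq 1$ large makes $m(E)$ as close to $1$ as we like. Since $\log\beta$ is integrable, we can fix $N$ and $K$ so that
$$a=e^{-2\theta}1_E+\beta1_{\Omega\setminus E}\qquad\text{satisfies}\qquad\int\log a\,dm<-\theta.$$

Walk along the orbit from time $0$. From $t$, move to $t'=t+N$ if $\sigma^t\omega\in E$, and to $t'=t+1$ otherwise. Since $a\ge e^{-2\theta}$ everywhere, both moves satisfy
$$\|f_{t'}\|\le a[t,t')\|f_t\|+Kw_0 .$$
Let $s$ be the last stop with $s\le n$. Then $n-s<N$, so the remaining steps multiply the norm by at most $\beta[s,n)\le e^{2\theta N}\beta[n-N,n)\,a[s,n)$. Thus
$$\|f_n\|\le e^{2\theta N}\beta[n-N,n)\Big(a[0,n)\|f\|+Kw_0\sum_{t=0}^na[t,n)\Big).$$

By Birkhoff's theorem for $\sigma^{-1}$, the function $a^*(\omega)=\sup_{k\ge0}e^{\theta k}a[-k,0)$ is finite. We have $a[t,n)\le a^*(\sigma^n\omega)e^{-\theta(n-t)}$, so we may take
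$$C(\omega)=\frac{Ke^{2\theta N}}{1-e^{-\theta}}\,\beta[-N,0)\,a^*(\omega).\qquad∎$$

### Cancellation

**Proposition 6.** *There are $\kappa\in(0,1)$ and a tempered function $D_0$ such that, for every conformal sequence over $\omega$ and every $f\in BV$ with $\nu_0(f)=0$,*
$$\|f_n\|\le D_0(\omega)\kappa^n\|f\|\qquad(n\ge0).$$

*Proof.* Recall that $Q_\ell\to0$ almost everywhere. We can therefore choose $C_*\ge1$, then $\ell$, then an integer $R\ge2$, so that $C_*e^{-\theta R}\le\frac12$ and
$$G=\Big\{C\le C_*,\quad Q_\ell\le\frac1{16C_*},\quad M_\ell\le R\Big\}$$
has positive measure. Put
$$V_t=\max\Big\{\frac{\|f_t\|}{4C_*},\,w_t\Big\},\qquad\gamma=1-\frac1{2R}\geq\frac34.$$
We claim that
$$V_t\le\gamma V_s\qquad\text{whenever }\sigma^s\omega,\ \sigma^t\omega\in G\text{ and }t\ge s+R.\tag{5}$$

Lemma 5, applied from time $s$, gives $\|f_t\|\le\frac12\|f_s\|+C_*w_s$. Hence $\|f_t\|/(4C_*)\le\frac34V_s$.

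To bound $w_t$, let $f_s^\pm$ be the positive and negative parts of $f_s$. Both have $\nu_s$-mean $w_s/2$ and norm at most $\|f_s\|$. By (4),
$$\frac{w_s}2=\nu_{s+\ell}(P_{s,s+\ell}f_s^\pm)\le\|P_{s,s+\ell}f^\pm_s\|\le\frac{V_s}{4}+R\,\Lambda^R_{\sigma^s\omega}(f_s^\pm).$$
Put $c=(w_s/2-V_s/4)/R$, which may have either sign. By the definition of $\Lambda^R$, both functions $P_{s,s+R}(f_s^\pm-c)$ are nonnegative. Their difference is $f_{s+R}$. Therefore
$$w_t\le w_{s+R}\le\nu_s(f_s^+-c)+\nu_s(f_s^--c)=\Big(1-\frac1R\Big)w_s+\frac{V_s}{2R}\le\gamma V_s .$$
This proves (5).

Let $t_0<\dots<t_b$ be the first visit to $G$ in $[0,n]$ and every $R$-th visit after it, up to time $n$. If there is no visit, put $b=0$ and $t_0=n$. Since $V_t\le\|f_t\|\le4C_*V_t$, (5) gives
$$\|f_n\|\le A_n(\omega)\|f\|,\qquad A_n(\omega)=4C_*\gamma^b\,\beta[0,t_0)\,\beta[t_b,n).$$

It remains to estimate $A_n$. For $\psi\in L^1(m)$, Birkhoff's theorem gives
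$$\sum_{i\in J}\psi(\sigma^i\omega)=\#J\int\psi\,dm+o(k),$$
uniformly over integer intervals $J\subset[-k,k]$. We apply this to the orbit segment $[j,j+n]$, with $k=|j|+n$.

Taking $\psi=1_G$ shows that $b=n\,m(G)/R+o(k)$. It also shows that the two end intervals, which contain at most $R$ visits each, have length $o(k)$. Taking $\psi=\log\beta$ then shows that these intervals contribute a factor $e^{o(k)}$. Hence
$$\log A_n(\sigma^j\omega)=n\,\frac{m(G)}R\log\gamma+o(|j|+n).$$
For any $\kappa\in(\gamma^{m(G)/R},1)$, the function $D_0=\sup_n\kappa^{-n}A_n\ge1$ is therefore finite and tempered. ∎

## 4. Proof of Theorem 1

**The conformal sequence is unique and equals $\Lambda$.** Let $(\nu_j)$ and $(\nu_j')$ be conformal sequences over $\omega$. By symmetry, assume that $\lambda_0\cdots\lambda_{n-1}\le\lambda'_0\cdots\lambda'_{n-1}$ for infinitely many $n$. If $\nu_0(f)=0$, then along these $n$ Proposition 6 gives
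$$|\nu_0'(f)|=\frac{|\nu'_n(L_{0,n}f)|}{\lambda'_0\cdots\lambda'_{n-1}}\le\|P_{0,n}f\|\to0.$$
Since $\nu_0(1)=\nu_0'(1)=1$, it follows that $\nu_0'=\nu_0$.

Given $f$, choose the points $x_n$ in (2) so that the ratio for $j=0$ is within $1/n$ of its infimum $\Lambda^n_\omega(f)$. This shows that the common functional $\nu_0$ is $\Lambda_\omega$. Applying this to shifted sequences gives $\nu_j=\Lambda_{\sigma^j\omega}$ and $\lambda_j=\rho_{\sigma^j\omega}$. Thus $\Lambda_\omega$ is linear and conformal, and the uniqueness in (a) follows.

**$\Lambda_\omega$ is a measure.** For every $n$-cell $Z$,
$$\Lambda_\omega(1_Z)=\Lambda_{\sigma^n\omega}(P^n_\omega1_Z)\le W_n/\rho^n_\omega\le Q_n .$$
The complement of the cells has mass zero. Every point has a neighbourhood meeting at most three $n$-cells, and $Q_n\to0$. So points have mass zero and $x\mapsto\Lambda_\omega(1_{[0,x]})$ is continuous.

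Let $\nu_\omega$ be the non-atomic probability measure with this distribution function. It agrees with $\Lambda_\omega$ on step functions, and hence on $BV$ by uniform approximation. It is measurable in $\omega$ because $\Lambda_\omega$ is.

Conformality extends to nonnegative Borel functions by the monotone class theorem. As $L^{n+1}_\omega1_{I\setminus X_{\omega,n}}=0$, we get $\nu_\omega(X_{\omega,n})=1$ for every $n$. This proves (a).

**The density.** The function $P_\omega1-1$ has $\nu_{\sigma\omega}$-mean zero and norm at most $2\beta(\omega)$. By Proposition 6,
$$\|P^{n+1}_{\sigma^{-n-1}\omega}1-P^n_{\sigma^{-n}\omega}1\|\le2\kappa^nD_0(\sigma^{-n}\omega)\,\beta(\sigma^{-n-1}\omega).$$
Both $D_0$ and $\beta$ are tempered. By (E1), the limit
$$q_\omega=\lim_{n\to\infty}P^n_{\sigma^{-n}\omega}1$$
exists in $BV$, and $\|q_\omega\|\le D_1(\omega)$ for a tempered $D_1$. It is measurable and nonnegative, and it satisfies $\nu_\omega(q_\omega)=1$ and $P_\omega q_\omega=q_{\sigma\omega}$. Applying Proposition 6 to $f-\nu_\omega(f)q_\omega$ proves (c), with $D=D_0(1+D_1)$.

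**Uniqueness of the density.** Suppose $v\in L^1(\nu)$ and $P_\omega v_\omega=v_{\sigma\omega}$ modulo $\nu$. The function $\nu_\omega(v_\omega)$ is $\sigma$-invariant, so it equals $\nu(v)$. Subtracting $\nu(v)q$, we may assume that it is zero.

The operators $P^n_\omega:L^1(\nu_\omega)\to L^1(\nu_{\sigma^n\omega})$ have norm at most $1$, and $BV$ is dense in $L^1(\nu_\omega)$. So (c) gives $\nu_{\sigma^n\omega}(|v_{\sigma^n\omega}|)\to0$, and $v=0$ by (E3). Thus every integrable solution is a constant multiple of $q$. This proves (b).

**Invariance and ergodicity.** We have $P^n_\omega(f\cdot u\circ T^n_\omega)=u\,P^n_\omega f$. Hence
$$\mu_\omega(f\cdot u\circ T^n_\omega)=\nu_{\sigma^n\omega}\big(u\,P^n_\omega(fq_\omega)\big).\tag{6}$$
Taking $f=1$ gives invariance. If $Y=T^{-1}Y$, then $1_Yq$ is a solution as above. So $1_Yq=\mu(Y)q$ modulo $\nu$, and $\mu(Y)\in\{0,1\}$.

**Correlations.** Since $\Lambda^n_\omega(q_\omega)\to1$,
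$$q_{\sigma^n\omega}\ge\tfrac12P^n_\omega1\qquad\text{for all large }n.\tag{7}$$
Let $d(\omega)$ be the infimum of the positive values of $q_\omega$. Wherever $q_{\sigma^n\omega}>0$ there is a surviving preimage, so $P^n_\omega1\ge\inf g^n_\omega/\lambda^n_\omega$ there. By (7), $d(\sigma^n\omega)>0$ for all large $n$. Applying (E3) to the indicator of $\{d=0\}$ shows that $d>0$ almost everywhere.

The equation $L_\omega q_\omega=\lambda_\omega q_{\sigma\omega}$ gives $d(\sigma\omega)\ge d(\omega)\inf g_\omega/\lambda_\omega$. So $d$ is tempered by (E2).

The function $\Delta=P^n_\omega(fq_\omega)-\mu_\omega(f)q_{\sigma^n\omega}$ satisfies $|\Delta|\le2\|f\|q_{\sigma^n\omega}$, so it vanishes wherever $q_{\sigma^n\omega}$ does. By (c),
$$|\Delta|\le\frac{D(\omega)D_1(\omega)\kappa^n\|f\|}{d(\sigma^n\omega)}\;q_{\sigma^n\omega}.$$
Inserting this in (6) and using (E1) proves (d). ∎

## 5. Proof of Theorem 2

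Conformality of $\hat\nu$ gives, for bounded Borel $f$,
$$\hat\nu_\omega\big(f1_{X_{\omega,n}\cap T^{-n}_\omega A}\big)=\frac{\lambda^n_\omega}{\hat\lambda^n_\omega}\,\hat\nu_{\sigma^n\omega}\big(1_{A\setminus H_{\sigma^n\omega}}P^n_\omega f\big).\tag{8}$$

Take $A=I$ and $f=1$. Then (S) and (7) give $z(\sigma^n\omega)>0$ for all large $n$, so $z>0$ almost everywhere by (E3). Conversely, taking $f=q_\omega$ shows that $z>0$ implies (S). Also, $X_{\omega,n}$ is a finite union of intervals carrying the non-atomic measure $\nu_\omega$, so it has interior. Hence full support of $\hat\nu_\omega$ implies (S).

Taking $n=1$, $A=I$ and $f=q_\omega$ gives $z(\sigma\omega)\le z(\omega)\hat\lambda_\omega/\lambda_\omega$. So $z$ is tempered by (E2). By Theorem 1(c) and (E1), we can rewrite (8) as
$$\hat\nu_\omega\big(f1_{X_{\omega,n}\cap T^{-n}_\omega A}\big)=\frac{\lambda^n_\omega\,z(\sigma^n\omega)}{\hat\lambda^n_\omega}\Big(\nu_\omega(f)\,\eta_{\sigma^n\omega}(A)+e_n(f,A)\Big)\tag{9}$$
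for $f\in BV$, where $|e_n(f,A)|\le D(\omega)\kappa^n\|f\|$ and $e_n(q_\omega,A)=0$. All the assertions follow from (9).

- Taking $f=q_\omega$ gives conditional invariance.
- Taking $A=I$, with $f=1$ or $f=q_\omega$, gives (d) by Birkhoff's theorem and the temperedness of $z$.
- Taking $A=I$ and dividing (9) for $fq_\omega$ by (9) for $q_\omega$ gives (c).

For (b), the right side of (9) with $A=I$ is positive for large $n$. The sets $X_{\omega,n}$ decrease, so the conditional probability $\pi\in[0,1]$ in (b) is defined for every $n$. By (9),
$$\nu_\omega(f)\big(\pi-\eta_{\sigma^n\omega}(A)\big)=e_n(f,A)-\pi\,e_n(f,I),$$
which proves (b).

Finally, let $\eta'_\omega=f_\omega\hat\nu_\omega$ be conditionally invariant, with $f_\omega$ as in (a). Then (b) gives $\sup_A|\eta'_{\sigma^n\omega}(A)-\eta_{\sigma^n\omega}(A)|\to0$. By (E3), $\eta'=\eta$. ∎

## 6. Proof of Theorem 3

Fix $\omega$, and write $L^n_t$, $\lambda^n_t$ and $\nu_t$ for the objects at $\omega$ belonging to the weight $|T'|^{-t}$. The symbols $g$ and $W_n$ refer to $t=1$.

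**The pressure.** Conformality gives $\lambda_t^n\le\sup L_t^n1$, and Theorem 1(c) gives the reverse inequality up to a factor $e^{o(n)}$. Hence
$$\mathcal P(t)=\lim_n\tfrac1n\log\sup L^n_t1.$$
For $t=0$ the function $L^n_t1$ is nonzero and integer-valued, so $\mathcal P(0)\ge0$. For $t=1$, Lebesgue measure is conformal for the closed system with multiplier $1$, so Theorem 2(d) gives $\mathcal P(1)\le0$. By (H2), $W_n$ then decays exponentially.

For $s<t$,
$$\Big(\prod_{0\le j<n}\inf g_{\sigma^j\omega}\Big)^{t-s}L^n_s1\le L^n_t1\le W_n^{t-s}L^n_s1 .$$
So $\mathcal P$ is continuous and strictly decreasing, and it has a unique zero $h\in[0,1]$.

Now assume (i) and (ii). By (i) and the mean value theorem, there is $K=K(\omega)\geq1$ such that
$$K^{-1}\le|Z|/g^n_\omega(x)\le K\qquad\text{for every $n$-cylinder $Z$ and every }x\in Z.\tag{10}$$
In particular, the $n$-cylinders meeting $X_{\omega,\infty}$ have length at most $KW_n\to0$.

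**Upper bound.** We may assume $h<1$. Let $h<t\le1$ and pick $y\in X_{\sigma^n\omega,\infty}$. By (ii), each $n$-cylinder meeting $X_{\omega,\infty}$ contains a surviving preimage of $y$. Summing over these cylinders gives $\sum|Z|^t\le K^tL^n_t1(y)\to0$. So the dimension is at most $h$.

**Lower bound.** Let $0<t<h$ and $0<r<1$. For each $x\in X_{\omega,\infty}$, take the cylinder of lowest level that contains $x$ and has length at most $r$. Any two of these cylinders are equal or disjoint.

If such a cylinder $Z$ has level $n$, its parent is longer than $r$. So (10) gives $|Z|\ge K^{-2}r\inf g_{\sigma^{n-1}\omega}$. By conformality and (10),
$$\nu_t(Z)\le\frac{K^t|Z|^t}{\lambda^n_t}\le\frac{K^t\,(K^{-2}\inf g_{\sigma^{n-1}\omega})^{t-1}}{\lambda^n_t}\;r^{t-1}|Z|\le K'r^{t-1}|Z|.$$
Here $K'$ does not depend on $n$ or $r$, because $\inf g$ is tempered and $\lambda_t^n$ grows exponentially.

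The chosen cylinders that meet an interval $J$ of length $r$ have total length at most $3r$. Hence $\nu_t(J)\le3K'r^t$. Since $\nu_t(X_{\omega,\infty})=1$, the mass distribution principle shows that the dimension is at least $t$. Letting $t\uparrow h$ through the rationals finishes the proof. ∎

## 7. The three corrections

Theorems 1–3 contain Theorems A–E of [1], apart from the three clauses below. The first estimate of Theorem B there has $\sup|f|$ on the right, but its constant depends on $f$, so it follows from Theorem 1(c).

One example refutes all three clauses. Let $\Omega$ be a point, $g=1/3$ and $H=(1/3,2/3)$. Let $T$ equal $3x$, $3x-1$ and $3x-2$ on $[0,1/3]$, $H$ and $[2/3,1]$ respectively, and let $\hat\nu$ be Lebesgue measure. Then
$$Lf(x)=\tfrac13\Big(f\big(\tfrac x3\big)+f\big(\tfrac{x+2}3\big)\Big),\qquad\lambda=\tfrac23,\qquad q=1,$$
and $\nu=\mu$ is the Cantor measure. Take as cells the components of $X_{n-1}$, with $\{0\}$ split off so that $\xi_n=1$. Every good cell has mass $2^{-n}$, and all hypotheses of [1] hold.

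1. **Theorem A(4) asserts uniqueness among all absolutely continuous conditionally invariant measures.** Let $\tau$ be the first entry time into $H$. For $0<s<1/2$, the function $f=s^\tau$ lies in $BV$ and satisfies $Lf=(2s/3)f$. By (8), normalising $1_{I\setminus H}f\,dx$ gives a different conditionally invariant measure for each $s$. These densities have $\nu(f)=0$. The densities $\psi\circ T^\tau$, for Borel $\psi:H\to[1,2]$, give further examples that are bounded away from zero. So neither restriction in Theorem 2(a) can simply be dropped. Non-uniqueness of this kind is well known [8], and the abstract of [2] no longer claims uniqueness.

2. **Theorem B asserts that $\eta(A\mid X_n)\to\mu(A)$ for every Borel set $A$.** For the Cantor set, the left side is $0$ and the right side is $1$. Theorem 2(c) gives the assertion for observables in $BV$, including indicators of intervals.

3. **Theorem C bounds correlations by $\sup|f|$ in place of $\|f\|$, with a constant independent of $f$.** For $u=1_{[0,1/3]}$ and $f=u\circ T^n$, the correlation at time $n$ is $1/4$, while $\sup|f|=1$. Theorem 1(d) gives the bound with $\|f\|$, and hence the printed bound with a constant depending on $f$.

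## References

[1] J. Atnip, G. Froyland, C. González-Tokman, S. Vaienti, *Thermodynamic formalism for random interval maps with holes*, arXiv:2103.04712 (2021).

[2] J. Atnip, G. Froyland, C. González-Tokman, S. Vaienti, *Thermodynamic formalism and perturbation formulae for quenched random open dynamical systems*, arXiv:2307.00774.

[3] J. Atnip, G. Froyland, C. González-Tokman, S. Vaienti, *Thermodynamic formalism for random weighted covering systems*, Comm. Math. Phys. 386 (2021); arXiv:2002.11421.

[4] J. Atnip, G. Froyland, C. González-Tokman, S. Vaienti, *Equilibrium states for non-transitive random open and closed dynamical systems*, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2107.03776.

[5] V. Bansaye, B. Cloez, P. Gabriel, *Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions*, arXiv:1710.05584.

[6] J. Buzzi, *Exponential decay of correlations for random Lasota–Yorke maps*, Comm. Math. Phys. 208 (1999).

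[7] H. Cui, J. Leppänen, *Exponential loss of memory for random Lasota–Yorke convex maps with local average expansion*, arXiv:2610.25037.

[8] M. Demers, L.-S. Young, *Escape rates and conditionally invariant measures*, Nonlinearity 19 (2006), 377–397.

[9] M. Hairer, J. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.

[10] Y. Katznelson, B. Weiss, *A simple proof of some ergodic theorems*, Israel J. Math. 42 (1982).

[11] C. Liverani, V. Maume-Deschamps, *Lasota–Yorke maps with holes: conditionally invariant probability measures and invariant probability measures on the survivor set*, Ann. Inst. H. Poincaré Probab. Statist. 39 (2003).

[12] C. Liverani, B. Saussol, S. Vaienti, *Conformal measure and decay of correlation for covering weighted systems*, Ergodic Theory Dynam. Systems 18 (1998).

[13] C. Nan, *Invariant and conditionally invariant measures for random open interval maps with countably many branches*, arXiv:2603.19586.
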